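\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand\HH{{\mathcal H}}
\newcommand\Prob{{\mathbb P}}
\newcommand\ee{{\mathbb E}}
\newcommand\RR{{\mathbb R}}
\newcommand\DD{{\mathbb D}}
\newcommand\X{{\bf X}}
\newcommand\Y{{\bf Y}}
\newcommand\g{{\bf g}}
\newcommand\rot{{\bf r}}
\newcommand\BB{{\mathfrak B}}
\newcommand\im{\operatorname{im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assumption}[lemma]{Assumption}

\title{The Order of the Remainder in the Asymptotic Expansion for Translation Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the remainder in the asymptotic expansion of ergodic integrals of weakly Lipschitz functions under translation flows. On every flat surface of higher genus, in almost every direction, it is $(\log T)^{1+o(1)}$ if the Kontsevich-Zorich cocycle has no zero exponents and $(\log T)^{2+o(1)}$ otherwise (Theorems \ref{thm-measure}, \ref{thm-surface} and \ref{thm-lower}).
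\end{abstract}

\tableofcontents

\section{Introduction.}

\subsection{Outline of the main results.}

Bufetov \cite{Bu14}, building on the work of Zorich \cite{Z} and Forni \cite{F02}, proved that ergodic integrals of a generic translation flow are approximated by H{\"o}lder cocycles with a remainder $O(T^{\varepsilon})$ for every $\varepsilon>0$. Theorem \ref{thm-measure} replaces this remainder by
$$
{\mathcal R}_{\alpha}(T)=(\log T)^{\alpha}(\log\log T)^5
$$
for all $SL(2,\RR)$-invariant measures. Here $\alpha=1$ if the Kontsevich-Zorich cocycle has no zero Lyapunov exponents, as is the case for the Masur-Veech measure, and $\alpha=2$ otherwise.

Theorem \ref{thm-surface} gives the same remainder on {\it every} flat surface in almost every direction. Theorem \ref{thm-lower} shows that the exponent $\alpha$ is exact on every surface. For measures that are only invariant under the Teichm{\"u}ller flow, no rate better than $T^{\varepsilon}$ holds in general (Proposition \ref{no-rate}).

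\subsection{Weakly Lipschitz functions and H{\"o}lder cocycles.}

Let $\HH$ be a connected component of a stratum of abelian differentials of area one and genus $\rho\geq 2$. For $\X=(M,\omega)\in\HH$, let $h_t^+$ be the vertical flow and $\nu$ the area. The group $SL(2,\RR)$ acts on $\HH$. We write $\g_t={\rm diag}(e^t,e^{-t})$, and $\rot_{\theta}$ for the rotation by $\theta$.

By an {\it admissible rectangle} we mean a closed embedded rectangle with horizontal and vertical sides that contains no zeros of $\omega$. For a bounded Borel function $f$, put
$$
F(\gamma)=\int_{\gamma}f\,\Im\omega,\qquad C_f=\sup_{R}|F(\partial R)|,\qquad \|f\|=\sup|f|+C_f,
$$
where $R$ runs over admissible rectangles. The functions with $\|f\|<\infty$ form the space $Lip_w^+(\X)$ of {\it weakly Lipschitz} functions of \cite{Bu14}. It contains all Lipschitz functions and the indicators of admissible rectangles.

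Let $\BB^+(\X)$ be the space of additive H{\"o}lder functions of vertical arcs that agree on the two vertical sides of each admissible rectangle. These are the {\it H{\"o}lder cocycles}, and $\Phi^+(x,T)$ denotes the value of $\Phi^+$ on the arc $[x,h^+_Tx]$. If $U$ is such a cocycle or a smooth closed one-form, set
$$
\Delta(f,U,T)=\sup_{\gamma}|F(\gamma)-U(\gamma)|,
$$
the supremum being over all arcs of the vertical flow of length at most $T$. For a form, $U(\gamma)$ is its integral along $\gamma$.

We use two results of \cite[\S 1.3 and Theorem 1]{Bu14}. They hold for almost every $\X$ with respect to any ergodic $\g_t$-invariant probability measure.
\begin{enumerate}
\item[(B1)] Extend $\Phi^+\in\BB^+$ by zero to horizontal arcs. Its value on a closed curve made of horizontal and vertical arcs depends only on the homology class of the curve. The resulting map $\BB^+\to H^1(M,\RR)$ is an isomorphism onto the strictly unstable space $E^u$ of the Kontsevich-Zorich cocycle.
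\item[(B2)] To each $f\in Lip_w^+(\X)$ there corresponds a cocycle $\Phi_f^+\in\BB^+$ with $\Delta(f,\Phi_f^+,T)=O(T^{\varepsilon})$ for every $\varepsilon>0$.
\end{enumerate}

\subsection{Approximation with a logarithmic remainder.}

\subsubsection{Invariant measures.}

For an $SL(2,\RR)$-invariant ergodic probability measure $\Prob$ on $\HH$, put $\alpha(\Prob)=2$ if zero is a Lyapunov exponent of the Kontsevich-Zorich cocycle on $H^1(M,\RR)$, and $\alpha(\Prob)=1$ if it is not.

\begin{theorem}\label{thm-measure}
Let $\Prob$ be an $SL(2,\RR)$-invariant ergodic probability measure on $\HH$, and let $\alpha=\alpha(\Prob)$. For $\Prob$-almost every $\X$ there is a constant $C(\X)$ such that
$$
\left|\int_0^Tf\circ h_t^+(x)\,dt-\Phi_f^+(x,T)\right|\leq C(\X)\,\|f\|\,(\log T)^{\alpha}(\log\log T)^5
$$
for all $f\in Lip_w^+(\X)$, all $T\geq 100$ and all $x$ whose orbit is defined up to time $T$.
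\end{theorem}

The spectrum of the Masur-Veech measure does not contain zero \cite{F02} and is simple \cite{AV}. Let $\Phi_i^+$, $i=1,\dots,\rho$, be the corresponding basis of $\BB^+$, with $\Phi_1^+(x,T)=T$. Let $m_{\Phi_i^-}$ be the dual invariant distributions of \cite[\S 1.4]{Bu14}.

\begin{corollary}
For Masur-Veech almost every $\X$, and $f,T,x$ as above,
\begin{multline*}
\left|\int_0^Tf\circ h_t^+(x)\,dt-T\int_M f\,d\nu-\sum_{i=2}^{\rho}m_{\Phi_i^-}(f)\Phi_i^+(x,T)\right|\\
\leq C(\X)\,\|f\|\,\log T\,(\log\log T)^5.
\end{multline*}
\end{corollary}

{\bf Remark.} Logarithmic remainders were known in genus one, by Khintchine's theorem on discrepancy \cite{Kh}, and for self-similar systems. For pseudo-Anosov foliations Bufetov \cite{Bu09} obtained $(\log T)^{2\rho+1}$; see also Conze and Fr\k{a}czek \cite{CF}. For typical flows in higher genus, the bounds we know of at this regularity are $O(T^{\varepsilon})$: namely, (B2) and the theorem of Marmi and Yoccoz \cite[Theorem 3.11]{MY} on piecewise $C^1$ functions. For smoother functions the remainder is bounded; see \cite{F97, MMY, MY} and, for locally Hamiltonian flows, \cite{FU}.

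\subsubsection{An individual surface.}

By the theorems of Eskin, Mirzakhani and Mohammadi \cite{EM, EMM}, the closure of $SL(2,\RR)\X$ is the support of a unique $SL(2,\RR)$-invariant ergodic probability measure $\Prob_{\X}$. Set $\alpha(\X)=\alpha(\Prob_{\X})$. In the next theorem the leading term is the integral of a harmonic form. On the surfaces of Theorem \ref{thm-measure}, every H{\"o}lder cocycle differs from such an integral by a bounded quantity.

\begin{theorem}\label{thm-surface}
Let $\X\in\HH$ be arbitrary, and let $\alpha=\alpha(\X)$. For almost every $\theta$ there exist a constant $C$ and a bounded linear map $f\mapsto\eta_f$ from $Lip_w^+(\rot_{\theta}\X)$ to the space of real harmonic one-forms such that, on the surface $\rot_{\theta}\X$,
$$
\Delta(f,\eta_f,T)\leq C\,\|f\|\,{\mathcal R}_{\alpha}(T)\qquad\text{for all }T\geq 100.
$$
\end{theorem}

{\bf Remark.} In particular, the theorem applies to unfoldings of rational billiards. Chaika and Eskin \cite{CE} proved that every surface is Oseledets generic and of Roth type in almost every direction, and suggested that the theorems of \cite{Bu14} should extend to that setting. Oseledets genericity by itself controls errors only up to factors $T^{\varepsilon}$.

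\subsection{Lower bounds for the remainder.}

\begin{theorem}\label{thm-lower}
Let $\X\in\HH$ be arbitrary. For almost every $\theta$ the following holds on $\rot_{\theta}\X$.
\begin{enumerate}
\item There is a Lipschitz function $f$ such that, for every smooth closed one-form $\eta$,
$$
\limsup_{T\to\infty}\frac{\Delta(f,\eta,T)}{\log T\,\log\log T}=\infty.
$$
\item If $\alpha(\X)=2$, then there is a continuous weakly Lipschitz function $f$ such that, for every smooth closed one-form $\eta$,
$$
\limsup_{T\to\infty}\frac{\Delta(f,\eta,T)}{(\log T)^2}>0.
$$
\end{enumerate}
\end{theorem}

Thus $\alpha$ cannot be lowered in Theorem \ref{thm-surface}, nor, by rotation invariance of $\Prob$, in Theorem \ref{thm-measure}. The next statement explains why we ask for invariance under $SL(2,\RR)$.

\begin{proposition}\label{no-rate}
Let $\Psi\geq 1$ be nondecreasing, with $\log\Psi(T)=o(\log T)$. There is an ergodic $\g_t$-invariant probability measure on $\HH$ such that almost every surface carries a Lipschitz function $f$ with $\limsup\Delta(f,\eta,T)/\Psi(T)=\infty$ for every smooth closed one-form $\eta$.
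\end{proposition}

Our upper and lower bounds differ by a power of $\log\log T$, and we do not close this gap.

{\bf Question.} What is the exact power of $\log\log T$ for the Masur-Veech measure?

\subsection{The scheme of the proof.}

In Section \ref{sec-fixed} we bound the remainder by a double sum of norms of the Green function of the Kontsevich-Zorich cocycle, weighted by inverse systoles. The passage from an almost equivariant sequence of classes to a single class follows \cite{MMY, Bu14}. What is needed in addition is the correct power of the systole.

In Section \ref{sec-disc} we show that the terms of this sum have bounded moments of every order $p<1$. The reason is that the center-stable space is the boundary value of the period matrix, which is a holomorphic function with positive imaginary part on the Teichm{\"u}ller disc. This mechanism is borrowed from spectral theory: from Kotani theory \cite{KS} and from the fractional moment method of Aizenman and Molchanov \cite{AM}. Boundary values of holomorphic functions were first applied to translation flows by Forni \cite{F97}, and harmonic analysis on Teichm{\"u}ller discs underlies \cite{F02}. Zero exponents have been classified by Filip \cite{Fi}; we use a softer description, in terms of constant blocks of the period matrix.

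The approximation theorems are proved in Section \ref{sec-proof} and the lower bounds in Section \ref{sec-lower}. Elementary facts of flat geometry are collected in the Appendix.

\section{Approximation of weakly Lipschitz functions on a fixed surface.}\label{sec-fixed}

In this section $\X$ has no horizontal or vertical saddle connections, so that both of its foliations are minimal. Let $\ell=\ell(\X)$ be the minimum of $1$ and the length of the shortest saddle connection. A {\it segment} is a horizontal or vertical arc with no zeros in its interior. Until Subsection \ref{sub-green}, constants $C$ depend only on the genus.

\subsection{Potentials.}

A {\it potential} is a real function $U$ on paths in $M$ that is additive under concatenation and invariant under homotopies fixing the endpoints. No regularity is required. A potential has a class $[U]\in H^1(M,\RR)$, and if $[U]=0$, then $U(\gamma)$ depends only on the endpoints of $\gamma$. Closed forms are potentials.

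Let $|U|$ be the supremum of $|U(\gamma)|$ over paths of length at most $\ell$. Recall that the Hodge norm $\|c\|$ of a class $c$ is the least $L^2$-norm of a closed form representing it.

\begin{lemma}\label{energy}
We have $\|[U]\|\leq|U|/\ell$. For any shortest path $\zeta$ between two points we have $|U(\zeta)|\leq C|U|/\ell^2$.
\end{lemma}

\begin{proof}
On the universal cover, $U$ is the increment of a function $u$ satisfying $|u(x)-u(x')|\leq|U|(1+d(x,x')/\ell)$. The function
$$
u^*(x)=\inf_{x'}\bigl(u(x')+|U|\,d(x,x')/\ell\bigr)
$$
is finite, is $|U|/\ell$-Lipschitz, and has the same periods as $u$. Since the area is one, $\|du^*\|_{L^2}\leq|U|/\ell$. The second claim holds because the diameter is at most $C/\ell$ (Lemma \ref{flat}).
\end{proof}

\subsection{The potential corresponding to a weakly Lipschitz function.}

\begin{lemma}\label{isoper}
Let ${\mathcal G}\subset M$ be a finite graph whose edges are segments. If $z=\sum z_ee$ is a real cycle on ${\mathcal G}$ that is homologous to zero in $M$, then $|F(z)|\leq CC_f\sum|z_e|$.
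\end{lemma}

\begin{proof}
We have $z=\partial\varphi$, where $\varphi$ is constant on each component of $M\setminus{\mathcal G}$. Write $z=\int\partial\{\varphi>s\}\,ds$. The set of $s$ for which $e$ enters this boundary has measure $|z_e|$. It therefore suffices to prove that $|F(\partial A)|\leq CC_fm$ for a region $A$ whose boundary consists of $m\geq1$ edges. We may assume that one of these edges is vertical, since otherwise $F(\partial A)=0$.

From each endpoint of these edges and from each zero, draw all horizontal rays that enter $A$, and stop them at $\partial A$ or at a zero. They do stop, by minimality. Cut $A$ along these rays. The pieces are flat, all their boundary angles are $\pi/2$ or $\pi$, and there are at most $Cm$ right angles in total. By the Gauss-Bonnet formula, each piece is a rectangle or a cylinder, and cylinders are excluded by minimality.

We obtain at most $Cm$ rectangles $R$ with embedded interiors and with no zeros inside their vertical sides. Remove thin strips at the top and the bottom of $R$, and bisect the rest by a vertical line. Both halves are admissible. Since $f$ is bounded, letting the strips shrink gives $|F(\partial R)|\leq 2C_f$. Summing over $R$ completes the proof.
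\end{proof}

\begin{lemma}\label{primitive}
For every $f\in Lip_w^+(\X)$ there is a potential $U$ such that $|U(\gamma)-F(\gamma)|\leq CC_f$ for all segments $\gamma$ of length at most $\ell$.
\end{lemma}

\begin{proof}
Put $\delta=\ell/100$, and call a segment {\it short} if its length is at most $\delta$. We first show that
\begin{equation}\label{hb}
\Bigl|\sum a_iF(\gamma_i)\Bigr|\leq CC_f\sum|a_i|
\end{equation}
whenever the $\gamma_i$ are short and $z=\sum a_i\gamma_i$ is a real cycle homologous to zero.

Take a maximal $\delta$-separated set ${\mathcal Q}$. For each $x\in M$ choose $\pi(x)\in{\mathcal Q}$ within distance $\delta$ of $x$. Using Lemma \ref{flat}(3), choose a path $\lambda_x$ from $\pi(x)$ to $x$, and a path $\beta_{yy'}$ from $y$ to $y'$ for all $y,y'\in{\mathcal Q}$ with $d(y,y')\leq3\delta$.

Let $\gamma_i$ go from $x_i$ to $x_i'$, and write $\beta_i=\beta_{\pi(x_i)\pi(x_i')}$. The loop
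$$
L_i=\lambda_{x_i}+\gamma_i-\lambda_{x_i'}-\beta_i
$$
has length at most $26\delta$ and consists of at most $13$ segments. It is contractible and spans a graph with a bounded number of edges. Hence $|F(L_i)|\leq CC_f$ by Lemma \ref{isoper}.

Since $\partial z=0$, we have $z=\sum a_iL_i+\sum a_i\beta_i$, so the last sum is a cycle homologous to zero. By Lemma \ref{flat}(2), each path $\beta_{yy'}$ meets a bounded number of the others. It is therefore a sum of a bounded number of edges of the graph formed by all these paths. Lemma \ref{isoper}, applied to that graph, now gives (\ref{hb}).

Consider the vector space freely generated by oriented short segments, with the $l^1$-norm. By (\ref{hb}) and the Hahn-Banach theorem, it carries a functional $F'$ of norm at most $CC_f$ that agrees with $F$ on cycles homologous to zero. Every path is homotopic to a chain of short segments, so $U=F-F'$ defines a potential. It has the required property, because a segment of length at most $\ell$ is a sum of $100$ short ones.
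\end{proof}

\subsection{Comparison of consecutive scales.}

Set $\X_n=\g_n\X$ and $\ell_n=\ell(\X_n)$. All these surfaces have the same underlying space $M$. Let $\|\cdot\|_n$ be the Hodge norm of $\X_n$, let $\eta_c^{(n)}$ be the harmonic form on $\X_n$ representing $c$, and put $\eta_c=\eta_c^{(0)}$. Lengths and Hodge norms change by a factor of at most $e$ from $n$ to $n+1$.

\begin{lemma}\label{telescope}
For every $f\in Lip_w^+(\X)$ there are classes $c_n$, $n\geq0$, such that, with $c_{-1}=0$,
\begin{equation}\label{increments}
\|c_n-c_{n-1}\|_n\leq C\|f\|/\ell_n,
\end{equation}
and such that, for every class $c$ and every $N\geq0$,
\begin{equation}\label{basic}
\Delta(f,\eta_c,e^N)\leq C\sum_{n=0}^N\left(\frac{\|f\|}{\ell_n^2}+\frac{\|c_n-c\|_n}{\ell_n}\right).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{primitive} to the function $e^nf$ on $\X_n$. The corresponding $F$ and $C_f$ do not depend on $n$. Let $U_n$ be the resulting potential, and put $c_n=[U_n]$ and $U_{-1}=0$.

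By Lemma \ref{flat}, a path of length at most $\ell_n$ on $\X_n$ is homotopic to a chain of a bounded number of segments to which the estimates for both $U_n$ and $U_{n-1}$ apply. Hence $|U_n-U_{n-1}|\leq C\|f\|$ on $\X_n$; for $n=0$ we use here that $f$ is bounded. Lemma \ref{energy} gives (\ref{increments}).

The potentials $U_n'=U_n-\eta^{(n)}_{c_n-c}$ all have class $c$. So the value of $U'_{n+1}-U'_n$ on any path equals its value on a shortest path of $\X_n$ with the same endpoints. By Lemmas \ref{energy} and \ref{flat}(5), this value is at most
$$
C\bigl(\|f\|\ell_n^{-2}+\ell_n^{-1}\|c_n-c\|_n+\ell_{n+1}^{-1}\|c_{n+1}-c\|_{n+1}\bigr)
$$
in modulus. In the same way, $U_0'-\eta_c=U_0-\eta_{c_0}$ is bounded by $C\|f\|\ell_0^{-2}$ on all paths.

Finally, a vertical arc $\gamma$ of length at most $e^N$ has length at most $1$ on $\X_N$. By Lemmas \ref{primitive} and \ref{flat}(4),
$$
|F(\gamma)-U_N'(\gamma)|\leq C\ell_N^{-1}\bigl(\|f\|+\|c_N-c\|_N\bigr).
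$$
Adding these estimates gives (\ref{basic}).
\end{proof}

\subsection{The Green function.}\label{sub-green}

Let $\Pi$ be a linear projection of $H^1(M,\RR)$. Define $\Gamma(n,k)$ to be the norm, from $\|\cdot\|_k$ to $\|\cdot\|_n$, of the operator $\Pi$ if $k\leq n$, and of the operator $1-\Pi$ if $k>n$.

\begin{assumption}\label{dioph}
The surface $\X$ has no horizontal or vertical saddle connections, and there exist a projection $\Pi\neq0$ and constants $C,\lambda>0$ such that
\begin{enumerate}
\item $\|c\|_n\geq C^{-1}e^{\lambda n}\|c\|_0$ for all $c\in\ker\Pi$ and $n\geq0$;
\item for all $N\geq 3$,
$$
\sum_{n=0}^N\ \sum_{k=0}^{\infty}\frac{\Gamma(n,k)}{\ell_n\ell_k}\leq CN^{\alpha}(\log N)^5.
$$
\end{enumerate}
\end{assumption}

From now on constants may depend on $\X$.

\begin{proposition}\label{determ}
Let $\X$ satisfy Assumption \ref{dioph}, and let $T\geq100$.
\begin{enumerate}
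\item If $c\in\im\Pi$, then $\Delta(0,\eta_c,T)\leq C\|c\|_0{\mathcal R}_{\alpha}(T)$, and $\|c\|_n$ grows at most polynomially.
\item If $\Delta(0,\eta_c,T)=O(T^{\varepsilon})$ for every $\varepsilon>0$, then $c\in\im\Pi$.
\item There is a bounded linear map $f\mapsto c_f$ from $Lip_w^+(\X)$ to $\ker\Pi$ such that $\Delta(f,\eta_{c_f},T)\leq C\|f\|{\mathcal R}_{\alpha}(T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Gamma(n,n)\geq1$, the assumption gives $\sum_{n\leq N}\ell_n^{-2}\leq CN^{\alpha}(\log N)^5$. For $c\in\im\Pi$ we have $\|c\|_n\leq\Gamma(n,0)\|c\|_0$. The first claim follows from this and from (\ref{basic}) with $f=0$, in which case $c_n=0$.

A segment of length at most $\ell_n$ on $\X_n$ has length at most $e^n$ on $\X$ if it is vertical, and at most $1$ if it is horizontal. Lemma \ref{energy}, applied on $\X_n$ to the potential $\eta_c$, therefore gives
$$
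\|c\|_n\leq C\ell_n^{-1}\bigl(\|c\|_0+\Delta(0,\eta_c,e^n)\bigr).
$$
Under the hypothesis of the second claim, $\|c\|_n$ thus grows subexponentially. So does $\|(1-\Pi)c\|_n$, whence $(1-\Pi)c=0$.

For the third claim, put $u_k=c_k-c_{k-1}$ and $c_f=\sum_{k\geq0}(1-\Pi)u_k$. By (\ref{increments}) and the assumption, the series converges and $\|c_f\|_0\leq C\|f\|$. We have
$$
c_n-c_f=\sum_{k\leq n}\Pi u_k-\sum_{k>n}(1-\Pi)u_k,
\qquad
\|c_n-c_f\|_n\leq C\|f\|\sum_{k\geq0}\frac{\Gamma(n,k)}{\ell_k}.
$$
Substitute this in (\ref{basic}) with $N=\lceil\log T\rceil$ to obtain the estimate. By the second claim, $c_f$ is the only element of $\ker\Pi$ for which the remainder is $O(T^{\varepsilon})$ for all $\varepsilon$. Hence $c_f$ is linear in $f$.
\end{proof}

\section{The period matrix on a Teichm{\"u}ller disc.}\label{sec-disc}

Throughout this section $\X\in\HH$ is arbitrary and fixed.

\subsection{Averages over arcs.}

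The Teichm{\"u}ller disc of $\X$ is the hyperbolic plane $\DD=SO(2)\backslash SL(2,\RR)$, where $[G]$ represents $G\X$ up to rotation. Put $z_t(\theta)=[\g_t\rot_{\theta}]$. The operator
$$
A_t\phi([G])=\frac1{2\pi}\int_0^{2\pi}\phi([\g_t\rot_{\theta}G])\,d\theta
$$
is the mean over the circle of radius $t$. We write $\ee$ for the mean in $\theta$, and $\ee_J$ for the mean over an arc $J$. A subscript $n$ indicates evaluation at $z_n(\theta)$.

Call a positive function on $\DD$ {\it tempered} if it changes by a bounded factor over unit distance. The systole, Hodge norms and, by Harnack's inequality, positive harmonic functions are tempered with uniform constants.

Let ${\mathcal P}_n$ be a partition of the circle into equal arcs of length between $e^{-2n}/2$ and $e^{-2n}$. For $J\in{\mathcal P}_n$ with midpoint $\theta_J$, put $z_J=z_n(\theta_J)$.

\begin{lemma}\label{shadow}
Let $J\in{\mathcal P}_n$. If $\theta\in J$ and $0\leq k\leq n$, then $z_k(\theta)$ is at bounded distance from $z_k(\theta_J)$. If $\phi$ is tempered and $t\geq n$, then
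$$
\ee_J\,\phi(z_t)\leq C\,A_{t-n}\phi(z_J).
$$
\end{lemma}

\begin{proof}
Let ${\bf u}_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. For $|\varphi|\leq\pi/4$ we have $\rot_{\varphi}=b\,{\bf u}_{-\tan\varphi}$, where $b$ is lower triangular and $\g_tb\g_{-t}$ is bounded for $t\geq0$. Moreover, $\g_k{\bf u}_s={\bf u}_{e^{2k}s}\g_k$. This gives the first claim.

It also shows that $z_t(\theta_J+\varphi)$ is at bounded distance from $[\g_{t-n}\rot_{\varphi'}\g_n\rot_{\theta_J}]$, where $\tan\varphi'=e^{2n}\tan\varphi$. Since $d\varphi'/d\varphi$ is comparable to $e^{2n}$ on $J$, the second claim follows.
\end{proof}

\begin{lemma}\label{systole}
For all $n\geq 0$ and $1/2\leq p<1$ we have $\ee\,\ell_n^{-2p}\leq C/(1-p)$.
\end{lemma}

\begin{proof}
By Masur's theorem \cite{Ma}, $\X$ has at most $CL^2$ saddle connections of length at most $L$. A saddle connection of length $L$ can be shorter than $\varepsilon$ on $\g_n\rot_{\theta}\X$ only if $L\leq\varepsilon e^n$, and then only for a set of $\theta$ of measure at most $C\varepsilon e^{-n}/L$. Summing over saddle connections, we find that $\{\ell_n<\varepsilon\}$ has measure at most $C\varepsilon^2$. Integrating this bound proves the lemma.
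\end{proof}

\subsection{Constant blocks of the period matrix.}

A {\it frame} is a symplectic basis of $H_1(M,\RR)$, not necessarily integral. A frame defines a period matrix $Z(z)$, $z\in\DD$, which is symmetric, with $Y=\Im Z>0$. It is holomorphic on $\DD$. Indeed, the complex structure at $[\g_t{\bf u}_s]$ is that of the form $\Re\omega+(s+ie^{-2t})\Im\omega$, whose Beltrami coefficient is holomorphic in $s+ie^{-2t}$.

If a class $c$ has periods $(a,b)\in\RR^{\rho}\times\RR^{\rho}$ in the frame, then
\begin{equation}\label{hodge}
\|c\|_z^2=|Y^{-1/2}(b-Za)|^2.
\end{equation}
For $P$ real invertible and $Q$ real symmetric, the change of frame $(a,b)\mapsto(P^{-T}a,\,Pb+QP^{-T}a)$ replaces $Z$ by $PZP^T+Q$.

Write $Y_{[j]}$ for the upper left $j\times j$ block of $Y$. Let $r=r(\X)\geq0$ be the largest $j$ such that $Y_{[j]}$ is constant on $\DD$ in some frame. We have $r<\rho$. Otherwise $Z$, and with it the Hodge norm, would be constant, whereas $[\Im\omega]$ has norm $e^t$ on $\g_t\X$.

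For an arbitrary frame, put
$$
\psi=\bigl(\det Y_{[r+1]}\bigr)^{1/(2r+2)}.
$$
The function $\det^{1/(2r+2)}$ is strictly concave on positive definite matrices of size $r+1$, and $Y$ is harmonic. So $\psi$ and $\psi^{1/2}$ are superharmonic. They are also tempered.

\begin{lemma}\label{decay}
There exist $C,\gamma>0$ and a tempered function $V\geq1$ on $\DD$, with $\sup_t\ee V(z_t)<\infty$, such that for every frame, every $z\in\DD$ and every $t\geq0$,
$$
A_t(\psi^{1/2})(z)\leq Ce^{-\gamma t}\,V(z)^{1/2}\,\psi(z)^{1/2}.
$$
\end{lemma}

\begin{proof}
Keep $r=r(\X)$ fixed. For $\Y\in\HH$ and $t>0$, let $\chi_t(\Y)$ be the supremum over all frames of $A_t\psi/\psi$, computed at the center of the disc of $\Y$. A change of frame with lower triangular $P$ multiplies $\psi$ by a constant. So we may restrict to frames with $Z=iI$ at the center. These form a compact set that depends continuously on $\Y$. Thus the supremum is attained, and $\chi_t$ is continuous.

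By Jensen's inequality, $\chi_t(\Y)\leq1$. Equality holds exactly when, in some frame, $Y_{[r+1]}$ is constant on the circle of radius $t$. Being harmonic, it is then constant on the whole disc. Hence
$$
{\mathcal N}=\{\Y: r(\Y)>r\}=\{\chi_t=1\}
$$
is a closed $SL(2,\RR)$-invariant set that does not contain $\X$.

By \cite[Theorem 2.2]{EMM}, ${\mathcal N}$ is a finite union of affine invariant submanifolds. Apply \cite[Proposition 2.13]{EMM} to each of them and to the empty set, and add the resulting functions. We obtain an $SO(2)$-invariant function $V:\HH\to[1,\infty]$ with the following properties:
\begin{enumerate}
\item $V$ is finite off ${\mathcal N}$, and the closure of each set $\{V\leq R\}$ is a compact subset of $\HH\setminus{\mathcal N}$;
\item there exist $b,t_0>0$ such that $A_tV\leq V/4+b$ off ${\mathcal N}$ for all $t\geq t_0$;
\item $V$ is tempered along orbits.
\end{enumerate}
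In particular, $\sup_t\ee V(z_t)<\infty$. Choose $\delta\in(0,1)$ with $\chi_{t_0}\leq1-\delta$ on $\{V\leq4b\}$. Put $B=b/\delta$ and $\Omega=\psi^{1/2}(V+B)^{1/2}$. By the Cauchy-Schwarz inequality,
$$
\left(\frac{A_{t_0}\Omega}{\Omega}\right)^2\leq\chi_{t_0}\cdot\frac{V/4+b+B}{V+B}.
$$
The right-hand side is at most $1-\delta^2$ where $V\leq4b$, and at most $(2b+B)/(4b+B)$ where $V>4b$. Thus $A_{t_0}\Omega\leq\vartheta\Omega$, with $\vartheta<1$ independent of the frame.

The operator $A_{t_0}^j$ is an average of the operators $A_s$ with $0\leq s\leq jt_0$. Circle means of a superharmonic function do not increase with the radius. Therefore, for $t\geq jt_0$,
$$
A_t(\psi^{1/2})\leq A_{t_0}^j(\psi^{1/2})\leq A_{t_0}^j\Omega\leq\vartheta^j\Omega.
$$
Taking $j=\lfloor t/t_0\rfloor$ proves the lemma.
\end{proof}

\subsection{The splitting of cohomology.}

Fix a frame in which $Y_{[r]}$ is constant. The corresponding block of $Z$ is then constant too, and after a change of frame we may write
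$$
Z=\begin{pmatrix}iI_r&K\\K^T&D\end{pmatrix},\qquad K=K_1+iK_2,\qquad D=D_1+iD_2.
$$
Put $S=D_2-K_2^TK_2>0$. Split the periods accordingly as $a=(a',a'')$ and $b=(b',b'')$, and write $\bar c=(a',a'',b')$. If $r=0$, the primed components are absent and $S=Y$. Completing squares in (\ref{hodge}) gives
\begin{equation}\label{squares}
\|c\|_z^2=q_z(\bar c)+|S^{-1/2}(b''-\Theta\bar c)|^2,
\end{equation}
where
$$
q_z(\bar c)=|\xi|^2+a''^TSa'',\qquad \xi=b'-ia'-Ka'',
$$
$$
\Theta\bar c=K_1^Ta'+K_2^Tb'+(D_1-K_2^TK_1)a''.
$$
Let $E=\{c:\bar c=0\}$. This subspace depends neither on $z$ nor on $\theta$. By (\ref{squares}), $q_z^{1/2}$ is the quotient norm on $H^1(M,\RR)/E$, and the graph of $\Theta(z)$ is the orthogonal complement of $E$ at $z$.

The vector $\xi$ is holomorphic in $z$, and $a^TYa=|\Im\xi|^2+a''^TSa''$. Consequently, the function
\begin{equation}\label{harm}
h(\bar c)=|\xi|^2+2a''^TSa''=\Re(\xi^T\xi)+2a^TYa
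\end{equation}
is harmonic in $z$ and satisfies $q\leq h\leq2q$.

Given $z\in\DD$, we can arrange that $Z(z)=iI$ by a change of frame with
$$
P=\begin{pmatrix}I_r&0\\-S^{-1/2}K_2^T&S^{-1/2}\end{pmatrix},\qquad Q=-P(\Re Z)P^T,
$$
both evaluated at $z$. This change preserves $E$ and the block form of $Z$. We say that the new frame is {\it normalized at} $z$.

For real $v\neq0$, the holomorphic function $v^TZv$ has positive imaginary part. By Fatou's theorem and polarization, $Z(z_t(\theta))$ has a finite limit as $t\to\infty$ for almost every $\theta$. For such $\theta$, let $\Pi=\Pi(\theta)$ be the projection along $E$ onto the graph of $\lim\Theta(z_t(\theta))$. It is the limit of the orthogonal projections with kernel $E$, and so is unaffected by normalizing the frame.

Let $W_n$ be the operator norm of $\Pi$ with respect to $\|\cdot\|_n$. For $k\leq n$ put
$$
\tau_{k,n}^2=\sup_{\bar c\neq0}\frac{q_n(\bar c)}{q_k(\bar c)},\qquad
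\sigma_{k,n}^2=\sup_{0\neq c\in E}\frac{\|c\|_k^2}{\|c\|_n^2}=\sup_{v\neq0}\frac{v^TS_nv}{v^TS_kv}.
$$
Testing on vectors with $\xi(z_k)=0$ shows that $\sigma_{k,n}\leq\tau_{k,n}$. Equality holds if $r=0$. Since $\Pi$ vanishes on $E$ and $1-\Pi$ takes values in $E$, we have
\begin{equation}\label{green}
\Gamma(n,k)\leq\tau_{k,n}W_n\quad(k\leq n),\qquad \Gamma(k,n)\leq2\sigma_{k,n}W_n\quad(k<n).
\end{equation}

\subsection{Moment estimates.}

\begin{lemma}\label{moments}
Let $k\leq n$ and $1/2\leq p<1$. Then
\begin{enumerate}
\item $\ee_J\,\tau_{k,n}^2\leq C$ for every $J\in{\mathcal P}_k$;
\item $\ee_J\,W_n^p\leq C/(1-p)$ for every $J\in{\mathcal P}_n$;
\item $\ee\,\sigma_{k,n}^{1/(2r+2)}\leq Ce^{-\gamma(n-k)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\bar c_i$ be an orthonormal basis for $q_{z_J}$. On $J$, the form $q_k$ is comparable to $q_{z_J}$, so $\tau_{k,n}^2\leq C\sum_ih_n(\bar c_i)$. Now apply Lemma \ref{shadow} to the positive harmonic functions (\ref{harm}), which are at most $2$ at $z_J$.

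2. Use a frame normalized at $z_J$. The Hodge norm at $z_J$ is then Euclidean, and on $J$ we have
$$
W_n\leq C\lim_{t\to\infty}\bigl(1+|K|^2+|D|\bigr)(z_t).
$$
By (\ref{harm}), $|K|^2$ is at most the sum of the functions $h(0,e_j,0)$, each of which equals $2$ at $z_J$. By polarization, $|D|$ is at most a constant times the sum of the moduli of finitely many functions $m=v^TZv$, where $v$ is real with $1\leq|v|^2\leq2$. Since $\Im m>0$, we have Kolmogorov's bound
$$
|m|^p\leq\frac{\Re\bigl((-im)^p\bigr)}{\cos(\pi p/2)}\leq\frac{\Re\bigl((-im)^p\bigr)}{1-p}.
$$
Thus $(1+|K|^2+|D|)^p$ is dominated by a positive harmonic function whose value at $z_J$ is at most $C/(1-p)$. Lemma \ref{shadow} and Fatou's lemma give the claim.

3. Let $J\in{\mathcal P}_k$, and use a frame normalized at $z_J$. On $J$ we have $\sigma_{k,n}^2\leq C\sum_jS_{jj}(z_n)$. After a permutation of the last $\rho-r$ indices, $S_{jj}$ becomes $\det Y_{[r+1]}$, so that $S_{jj}^{1/(4r+4)}=\psi^{1/2}$. Lemmas \ref{shadow} and \ref{decay} yield
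$$
\ee_J\,\sigma_{k,n}^{1/(2r+2)}\leq Ce^{-\gamma(n-k)}V(z_J)^{1/2}\leq Ce^{-\gamma(n-k)}\ee_JV(z_k).
$$
It remains to average over $J$.
\end{proof}

\begin{corollary}\label{temperate}
There exist $A,\lambda>0$ such that, for almost every $\theta$ and all $k\leq n$,
$$
\frac{\sigma_{k,n}W_n}{\ell_k\ell_n}\leq C(\theta)(1+k)^Ae^{-\lambda(n-k)}.
$$
\end{corollary}

\begin{proof}
By Lemmas \ref{systole} and \ref{moments}, the series
$$
\sum_n\frac{W_n^{1/2}+\ell_n^{-1}}{(1+n)^2},\qquad \sum_{k\leq n}\frac{e^{\gamma(n-k)/2}\,\sigma_{k,n}^{1/(2r+2)}}{(1+k)^2}
$$
have finite expectation. Their terms are therefore almost surely bounded. Powers of $1+n\leq(1+k)(1+n-k)$ are absorbed by increasing $A$ and decreasing $\lambda$.
\end{proof}

\begin{corollary}\label{zeroexp}
The multiplicity of the zero Lyapunov exponent of $\Prob_{\X}$ is $2r(\X)$.
\end{corollary}

\begin{proof}
For almost every $\theta$, the matrices $Z_n$ are bounded. By (\ref{squares}), the form $\|\cdot\|_n^2$ is then obtained from ${\rm diag}(I_{2r},S_n,S_n^{-1})$ by a change of coordinates that is bounded together with its inverse. By Corollary \ref{temperate} with $k=0$, the matrices $S_n$ decay exponentially. So $2r$ singular values of the cocycle along $\g_n\rot_{\theta}\X$ stay bounded away from $0$ and $\infty$, and the others grow or decay exponentially. By the theorem of Chaika and Eskin \cite[Theorem 1.2]{CE}, for almost every $\theta$ the growth rates of these singular values are the Lyapunov exponents of $\Prob_{\X}$.
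\end{proof}

\section{Proof of the approximation theorems.}\label{sec-proof}

\subsection{Proof of Theorem \ref{thm-surface}.}

In view of Proposition \ref{determ}, it suffices to prove the following.

\begin{proposition}\label{verify}
For every $\X\in\HH$ and almost every $\theta$, the surface $\rot_{\theta}\X$ satisfies Assumption \ref{dioph} with $\alpha=\alpha(\X)$ and $\Pi=\Pi(\theta)$.
\end{proposition}

\begin{proof}
Saddle connections exclude only countably many $\theta$. The first condition follows from Corollary \ref{temperate} with $k=0$. For the second, set
$$
G_{k,n}=\frac{\tau_{k,n}W_n}{\ell_k\ell_n},\qquad k\leq n.
$$
The factor $\tau_{k,n}/(\ell_k\ell_n)$ varies by a bounded ratio on each arc of ${\mathcal P}_n$, and $\ell_k$ does so on each arc of ${\mathcal P}_k$. We apply in turn Lemma \ref{moments}(2), the Cauchy-Schwarz inequality, Lemma \ref{moments}(1) and Lemma \ref{systole}. For $1/2\leq p<1$ this gives
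\begin{equation}\label{fracmom}
\ee\,G_{k,n}^p\leq\frac{C}{1-p}\,\bigl(\ee\,\ell_k^{-2p}\tau_{k,n}^{2p}\bigr)^{1/2}\bigl(\ee\,\ell_n^{-2p}\bigr)^{1/2}\leq\frac{C}{(1-p)^2}.
\end{equation}

By (\ref{green}), the sum in Assumption \ref{dioph} is at most
$$
\sum_{k\leq n\leq N}G_{k,n}+2\sum_{k\leq N,\ n>k}\frac{\sigma_{k,n}W_n}{\ell_k\ell_n}.
$$
Put $B=(A+1)/\lambda$. By Corollary \ref{temperate}, the terms of the second sum with $n-k>B\log N$ contribute at most $C(\theta)$. If $r=0$, the same holds for the first sum, because $\tau=\sigma$. The remaining terms are bounded by $3\Sigma_N$, where $\Sigma_N$ is the sum of the $G_{k,n}$ over the set
$$
\{k\leq N,\ 0\leq n-k\leq B\log N\}\ \text{ if }r=0,\qquad \{k\leq n\leq N+B\log N\}\ \text{ if }r>0.
$$
By Corollary \ref{zeroexp}, in both cases this set has at most $CN^{\alpha}\log N$ elements.

For $N\geq8$ take $p=1-1/\log N$. Subadditivity of $x^p$ and (\ref{fracmom}) give $\ee\,\Sigma_N^p\leq CN^{\alpha}(\log N)^3$. Since $N^p=N/e$, Markov's inequality shows that the set of $\theta$ with $\Sigma_N>N^{\alpha}(\log N)^5$ has measure at most $C(\log N)^{-2}$. These bounds are summable along $N=2^j$, and $\Sigma_N$ increases with $N$. The Borel-Cantelli lemma completes the proof.
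\end{proof}

\subsection{Proof of Theorem \ref{thm-measure}.}

For fixed $C$ and $\lambda$, the two numbered conditions of Assumption \ref{dioph} define a closed subset of $\HH$, because they bound the norm of $\Pi$ and pass to limits. So the assumption defines a Borel set. The measure $\Prob$ is rotation invariant, and $\Prob_{\X}=\Prob$ almost surely. By Proposition \ref{verify} and Fubini's theorem, almost every $\X$ satisfies the assumption with $\alpha=\alpha(\Prob)$. By the Mautner phenomenon $\Prob$ is ergodic for $\g_t$, so (B1) and (B2) apply as well.

By (B1), each $\Phi^+\in\BB^+$ extends to a potential, and $|\Phi^+|<\infty$ by the H{\"o}lder property. Let $c=[\Phi^+]$. The potential $\Phi^+-\eta_c$ has class zero. By Lemma \ref{energy} it is bounded on all paths, and by linearity the bound is at most $C\|c\|_0$.

Now let $c=[\Phi_f^+]\in E^u$. By (B2) and Proposition \ref{determ}(3), we have $\Delta(0,\eta_{c-c_f},T)=O(T^{\varepsilon})$ for all $\varepsilon>0$. Hence $c-c_f\in\im\Pi$, that is, $(1-\Pi)c=c_f$. Nonzero vectors of $E^u$ grow exponentially, so $1-\Pi$ is injective on $E^u$. It follows that $\|c\|_0\leq C\|c_f\|_0\leq C\|f\|$. Finally, by Proposition \ref{determ},
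$$
\Delta(f,\Phi_f^+,T)\leq\Delta(f,\eta_{c_f},T)+\Delta(0,\eta_{c-c_f},T)+C\|c\|_0\leq C\|f\|{\mathcal R}_{\alpha}(T).
$$
This proves Theorem \ref{thm-measure}. \qed

\section{Proof of the lower bounds.}\label{sec-lower}

\subsection{Almost vertical cylinders.}

\begin{lemma}\label{cylinders}
Suppose that a surface has cylinders of area at least $a>0$ and circumference $L_j\to\infty$, whose core curves make angles at most $1/(L_j^2\Lambda_j)$ with the vertical. Let $\Psi\geq1$ be nondecreasing, with $\Lambda_j/\Psi(L_j\Lambda_j)\to\infty$. Then there is a Lipschitz function $f$ such that $\limsup\Delta(f,\eta,T)/\Psi(T)=\infty$ for every smooth closed one-form $\eta$.
\end{lemma}

\begin{proof}
Inside the $j$-th cylinder take a cylinder of width $w=a/L_j$, and let $f_j$ be the distance to its complement. Let $\gamma_j$ and $\gamma_j'$ be vertical arcs of length $T_j=aL_j\Lambda_j/10$ that start at distances $w/2$ and $w/5$ from one of its boundary components. Each arc drifts across the cylinder by at most $w/10$. Hence
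$$
\int_{\gamma_j}f_j-\int_{\gamma_j'}f_j\geq\frac{wT_j}{10}=\frac{a^2\Lambda_j}{100}.
$$
The $f_j$ are bounded in the Lipschitz norm. So the functionals
$$
f\mapsto\frac1{\Psi(T_j)}\left(\int_{\gamma_j}f-\int_{\gamma'_j}f\right)
$$
have unbounded norms on the space of Lipschitz functions. By the Banach-Steinhaus theorem, they are unbounded at some $f$. On the other hand, $\gamma_j$ and $\gamma_j'$ are opposite sides of an immersed parallelogram whose other sides are shorter than $w$. Thus $\eta(\gamma_j)-\eta(\gamma_j')$ is bounded for every closed $\eta$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}(1)]
We use a theorem of Chaika \cite[Proposition 3]{Ch}; see also \cite[Theorems 1.7 and 1.9]{MTW}. For every surface there is $a>0$ with the following property. Suppose that $L\varphi(L)$ decreases and $\int^{\infty}L\varphi(L)\,dL=\infty$. Then almost every direction is within $\varphi(L)$ of the direction of a cylinder of area at least $a$ and circumference $L$, for arbitrarily large $L$.

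Take $\varphi(L)=1/(L^2\Lambda)$ with $\Lambda=\log L\cdot\log\log L\cdot\log\log\log L$. Then apply Lemma \ref{cylinders} with $\Psi(T)=\log T\log\log T$ for large $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{no-rate}]
Choose an increasing function $\varphi(n)=o(n)$ such that, for every $B$, we have $\varphi(n)\geq\log\Psi(e^{Bn})+\log n$ for large $n$. Choose $n_i\geq2^i$ with $\varphi(n_i)\leq2^{-i}n_i$, $i\geq1$. Let $a_n$, $n\in{\mathbb Z}$, be independent random variables that take the value $\lceil e^{\varphi(n_i)}\rceil$ with probability $1/n_i$, and the value $1$ with the remaining probability. Then $\log a_n$ is integrable. By the Borel-Cantelli lemma, almost surely $a_{n+1}\geq e^{\varphi(n)}$ for infinitely many $n>0$.

Regard the $a_n$ as partial quotients. The continued fraction coding of the geodesic flow \cite{Se} turns their law into an invariant probability measure on the space of flat tori. Lift this measure to the closed orbit of a square-tiled surface in $\HH$, and take a typical ergodic component.

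On almost every surface, the direction of the $n$-th convergent $p_n/q_n$ has a cylinder of area bounded below and circumference comparable to $q_n$. Its angle with the vertical is at most $C/(a_{n+1}q_n^2)$. Also $q_{n+1}\leq e^{Bn}$ for some $B$. Lemma \ref{cylinders} applies along the above values of $n$, with $\Lambda$ comparable to $a_{n+1}$.
\end{proof}

\subsection{The case of zero exponents.}

We now prove Theorem \ref{thm-lower}(2). We place the same neutral class at many scales and then gain a definite amount at each scale, in the manner of Schmidt's argument on irregularities of distribution \cite{Sch}. By Corollary \ref{zeroexp}, we have $r\geq1$.

\subsubsection{The choice of scales.}

Take a surface $\Y_0$ in the orbit of $\X$ that has no vertical saddle connections. There exist $\delta>0$, $R\geq1$ and a relatively compact neighbourhood ${\mathcal U}$ of $\Y_0$ with the following property. On every surface in ${\mathcal K}=\bigcup_{0\leq s\leq1}\g_s{\mathcal U}$ we have $\ell\geq100\delta$, and every vertical arc of length $R$ meets every horizontal segment of length $\delta$.

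Indeed, fix $\delta$ first. If no $R$ and ${\mathcal U}$ worked, there would be surfaces converging to $\Y_0$ on which arbitrarily long vertical arcs miss a horizontal segment of length $\delta/e$. In the limit we obtain a vertical ray and a horizontal path on $\Y_0$. The ray passes through at most one zero, so it is dense and crosses the path at a regular interior point. Such a crossing persists on nearby surfaces, a contradiction.

By \cite[Theorem 1.1]{CE}, for almost every $\theta$ the orbit $\g_t\rot_{\theta}\X$ equidistributes with respect to $\Prob_{\X}$. So the integers $n$ with $\X_n=\g_n\rot_{\theta}\X\in{\mathcal K}$ have positive lower density. By Lemma \ref{moments}(2) and Fatou's lemma, $\liminf N^{-1}\sum_{n\leq N}W_n^{1/2}<\infty$ almost surely. Fix such a $\theta$, for which also $Z_n$ converges and the vertical flow is minimal. We can then choose $W$ and $n_1<n_2<\dots$ such that
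$$
\X_{n_j}\in{\mathcal K},\qquad W_{n_j}\leq W,\qquad 2Re^{n_{j-1}}\leq\delta e^{n_j},\qquad\limsup_{j\to\infty}j/n_j>0.
$$

\subsubsection{The construction of the function.}

Let $v\in\im\Pi$ be the class with $a'=0$, $a''=0$ and $b'=e_1$. Then $q_n(\bar v)=1$ for all $n$, and so $\|v\|_{n_j}\leq W$. Since ${\mathcal K}$ is relatively compact, $v$ is represented by smooth closed forms $\eta_j$ that vanish near the zeros and are uniformly bounded in the flat metric of $\X_{n_j}$. In the coordinates of $\rot_{\theta}\X$ this means that
$$
\eta_j=g_j\,\Re\omega+f_j\,\Im\omega,\qquad|g_j|\leq Ce^{n_j},\qquad|f_j|\leq Ce^{-n_j}.
$$
The function $f=\sum_jf_j$ is continuous. Consider an admissible rectangle of width $w$ and height $h$; then $wh\leq1$. Since $\eta_j$ is closed, the contribution of $f_j$ to the value of $F$ on the boundary is at most $C\min(he^{-n_j},we^{n_j})$. The sum of these bounds is at most $C\sqrt{wh}$. So $f$ is weakly Lipschitz.

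\subsubsection{Growth of the remainder.}

Fix a smooth closed form $\eta$. Put ${\mathcal E}(\gamma)=F(\gamma)-\eta(\gamma)$ and $\Delta_j=\Delta(f,\eta,2Re^{n_j})$. Below, $O(1)$ is uniform in $j$ and $\gamma$.

Let $\gamma$ be a vertical arc of length at most $2Re^{n_{j-1}}$. We work on $\X_{n_j}$, where its length is at most $\delta$. One of the two rectangles of width $\delta$ adjacent to $\gamma$ is admissible, since otherwise there would be a saddle connection shorter than $3\delta$. Let $I$ be the base of that rectangle. On all vertical arcs crossing the rectangle, ${\mathcal E}$ equals ${\mathcal E}(\gamma)+O(1)$.

Let $\beta$ be an arc of first return to $I$, and let $\hat\beta$ be the cycle obtained by closing it along $I$. The arc $\beta$ is longer than $\gamma$ and has length at most $R$. For $i\leq j$, the integral of $\eta_i$ over the closing segment is $O(e^{n_i-n_j})$. For $i>j$, the integral of $f_i$ over $\beta$ is $O(e^{n_j-n_i})$. Therefore
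$$
{\mathcal E}(\beta)=(jv-[\eta])(\hat\beta)+O(1).
$$
The cycles $\hat\beta$ span $H_1(M,\RR)$, as one sees from the decomposition of $M$ into rectangles over $I$ (see \cite{Yo}). They are integral cycles of bounded length on a surface from ${\mathcal K}$. By compactness, there is $\kappa>0$ such that $\max_{\beta}|c(\hat\beta)|\geq\kappa\|c\|_{n_j}$ for every class $c$ and every $j$.

Since $Z_n$ converges, $q_n$ is bounded on each fixed vector. Hence
$$
\|jv-[\eta]\|_{n_j}\geq j-q_{n_j}\bigl(\overline{[\eta]}\bigr)^{1/2}=j-O(1).
$$
We can thus choose $\beta$ with $|{\mathcal E}(\beta)|\geq\kappa j-O(1)$.

Prolonging $\beta$ by one crossing of the rectangle gives an arc on which ${\mathcal E}$ equals ${\mathcal E}(\beta)+{\mathcal E}(\gamma)+O(1)$. Removing the initial crossing from $\beta$ gives an arc on which it equals ${\mathcal E}(\beta)-{\mathcal E}(\gamma)+O(1)$. Both arcs have length at most $2R$ on $\X_{n_j}$. Taking the supremum over $\gamma$, we obtain
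$$
\Delta_j\geq\Delta_{j-1}+\kappa j-O(1).
$$
Thus $\Delta_j\geq\kappa j^2/2-O(j)$, and $\limsup\Delta_j/n_j^2>0$. This proves Theorem \ref{thm-lower}. \qed

\section{Appendix: Flat geometry at the scale of the systole.}

\begin{lemma}\label{flat}
Let $\Y\in\HH$ and $\ell=\ell(\Y)$. The following statements hold with constants depending only on the genus.
\begin{enumerate}
\item Loops shorter than $\ell$ are contractible. Two segments shorter than $\ell/2$ have connected intersection.
\item A ball of radius $R$ has area at most $CR^2$, and at least $R^2$ if $R\leq\ell/4$. The diameter of $\Y$ is at most $C/\ell$.
\item Two points at distance $\delta\leq\ell/20$ are joined by a chain of at most four segments, of total length at most $5\delta$.
\item If $\eta$ is harmonic on $\Y$ and $\gamma$ is a path of length $L$, then $|\eta(\gamma)|\leq C(1+L/\ell)\|\eta\|_{L^2}$.
\item If $\eta$ is harmonic on $\Y$ or on $\g_1\Y$, and $\zeta$ is a shortest path on $\Y$, then $|\eta(\zeta)|\leq C\ell^{-1}\|\eta\|_{L^2}$.
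\end{enumerate}
\end{lemma}

\begin{proof}
A closed geodesic either is a union of saddle connections or lies in a cylinder bounded by saddle connections. Its length is therefore at least $\ell$. The universal cover is nonpositively curved, so geodesics in it are unique, and (1) follows. It also follows that balls of radius less than $\ell/2$ in the cover project injectively. Such a ball is a cone if its center is a zero, and a Euclidean disc if it contains no zero.

This gives the lower bound for the area in (2). The upper bound holds because the last straight piece of a geodesic from the center of a ball starts at that center or at a zero. Placing disjoint balls of radius $\ell/4$ along a shortest path bounds the diameter.

For (3), use two segments in the Euclidean disc of radius $\delta$ about the first point if that disc contains no zero. Otherwise join each of the two points to the zero by two segments.

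A path $\gamma$ of length at most $\ell/100$ that starts at $x$ lies in the concentric half of a Euclidean disc of radius $\ell/10$, or of a cone of radius $\ell/3$, contained in $B(x,\ell)$. In a uniformizing coordinate, this half is a disc of relative radius bounded away from $1$. The oscillation of a harmonic function on it is controlled by the Dirichlet integral over the whole disc. Hence
\begin{equation}\label{local}
|\eta(\gamma)|\leq C\|\eta\|_{L^2(B(x,\ell))}.
\end{equation}
Subdividing a path gives (4).

For (5), cut $\zeta$ into at most $C\ell^{-2}$ pieces of length $\ell/1000$, the last one possibly shorter. Apply (\ref{local}) to each piece, on the surface on which $\eta$ is harmonic. Since $\zeta$ is a shortest path, the corresponding balls have bounded overlap. The Cauchy-Schwarz inequality gives the claim.
\end{proof}

\end{document}
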